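\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amsthm,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Con}{\operatorname{C}}
\newcommand{\UC}{\operatorname{UC}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A criterion for homogenization in one dimension]{A necessary and sufficient condition for the homogenization of fully nonlinear viscous Hamilton-Jacobi equations in one dimension}
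\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\partial_tu^\epsilon=F(\epsilon\partial^2_{xx}u^\epsilon,\partial_xu^\epsilon,x/\epsilon,\omega)$ on the line, where $F$ is continuous, degenerate elliptic, stationary ergodic, and satisfies the comparison principle on bounded intervals. Let $\lambda_*$ (resp.\ $\lambda^*$) be the infimum (resp.\ supremum) of all $\lambda$ for which $F(w'',w',x,\omega)=\lambda$ has a supersolution (resp.\ subsolution) with stationary increments and a finite asymptotic slope. We prove that the equation homogenizes if $\lambda_*\le\lambda^*$ and, when the Cauchy problem is well-posed, only in that case. No convexity, nondegeneracy or coercivity is assumed. The condition holds whenever $F(0,p,x,\omega)$ is coercive in $p$, even in one direction, and whenever the equation has one solution that is Lipschitz in space uniformly in time. We also show that the effective Hamiltonian is given by two dual variational formulas. The proof rests on the fact that, in one dimension, the largest increment of a supersolution over an interval is an additive function of the interval.
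\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit, as $\epsilon\to0$, of the solutions of
\begin{equation}\label{eq:eps}
\partial_tu^\epsilon=F\left(\epsilon\partial^2_{xx}u^\epsilon,\partial_xu^\epsilon,\frac x\epsilon,\omega\right),\quad(t,x)\in(0,\infty)\times\R,
\end{equation}
where $F(X,p,x,\omega)$ is nondecreasing in $X$ and stationary ergodic in $x$. The model case is the viscous Hamilton-Jacobi (HJ) equation, for which
\begin{equation}\label{eq:semi}
F(X,p,x,\omega)=a(x,\omega)X+H(p,x,\omega),\quad a\ge0.
\end{equation}
Equation \eqref{eq:eps} is said to homogenize if, almost surely and for all uniformly continuous initial data, its solutions converge locally uniformly to the solution of a deterministic equation
\begin{equation}\label{eq:eff}
\partial_t\ol u=\ol H(\partial_x\ol u),\quad(t,x)\in(0,\infty)\times\R.
\end{equation}

We determine when this happens. The answer is in terms of the auxiliary equation
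\begin{equation}\label{eq:aux}
F(w'',w',x,\omega)=\lambda,\quad x\in\R,
\end{equation}
and of functions $w$ that have stationary increments and a finite asymptotic slope. Let $\lambda_*$ be the infimum of the levels $\lambda$ at which \eqref{eq:aux} has a supersolution of this kind, and $\lambda^*$ the supremum of the levels at which it has a subsolution of this kind. The slopes of these functions need not be related. Assuming only continuity, boundedness for bounded $(X,p)$, and the comparison principle on bounded intervals, we prove the following.
\begin{itemize}
\item[(i)] If $\lambda_*\le\lambda^*$, then \eqref{eq:eps} homogenizes. For well-posed equations, the converse is also true.
\item[(ii)] Every coercive equation homogenizes, whether it is semilinear, quasilinear or fully nonlinear, and whether or not it degenerates. So do many noncoercive equations.
\item[(iii)] When $\lambda_*\le\lambda^*$, the value $\ol H(\theta)$ is the infimum of the levels of supersolutions with asymptotic slope $\theta$, and also the supremum of the levels of subsolutions with that slope.
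\end{itemize}

In periodic media, homogenization of coercive HJ equations and of fully nonlinear elliptic equations goes back to \cite{LPV,Ev92}. In stationary ergodic media, it holds in every dimension for convex Hamiltonians, \cite{Sou99,RT,LS05,KRV,AT14}, and for quasiconvex ones in the absence of viscosity, \cite{DS09,AS13}. Formulas like the first one in (iii) are familiar from the convex theory, \cite{LS05,KRV}, while exact correctors may fail to exist, \cite{LS03}. In dimensions $d\ge2$, there are coercive nonconvex equations that do not homogenize, \cite{Zil,FS,FFZ}, including viscous equations with quasiconvex Hamiltonians, \cite{Jin}. Thus, (i) and (ii) are special to $d=1$. Certain quasilinear equations, \cite{AC18}, and noncoercive first-order equations, \cite{DSZ}, have been homogenized in media with a finite range of dependence. For correctors under a uniform Lipschitz bound, see \cite{CS17}.

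In dimension one, the theory has been developed for \eqref{eq:semi} with coercive $H$. The case $a\equiv0$ was settled by Armstrong, Tran and Yu \cite{ATY} and by Gao \cite{Gao}. After results for special Hamiltonians or media, \cite{DK17,KYZ,Y21,DK22,DKY}, the case $a>0$ was settled independently by Kosygina and Yilmaz \cite{KY} and by Davini \cite{Da}. Davini also treated degenerate $a$ with quasiconvex $H$, \cite{Db}. Very recently, Jin \cite[Theorem 1]{Jin} covered $a\ge0$ with $\sqrt a$ uniformly Lipschitz and $H$ of superlinear power growth with matching Lipschitz bounds. His proof approximates $a$ by positive coefficients and combines \cite{KY,Da} with a continuous dependence estimate. The homogenization statements of \cite{KY,Da} and of \cite[Theorem 1]{Jin} are special cases of Corollary \ref{cor:coercive} below.

We borrow two ideas from \cite{KY,Da}. The first is to organize the proof around the set of slopes of correctors, with $\ol H$ constant on the gaps of this set. The second is to pass from one slope to another along a bridge at a shifted level. In those papers, both ideas are implemented with the ODE $af'+H(f,x,\omega)=\lambda$ for $f=w'$, which requires $a>0$, and with bounds on $f$ that come from coercivity. Neither tool is available for \eqref{eq:eps}. We work instead with maximal increments of viscosity supersolutions. Such quantities are subadditive and underlie the metric approach of \cite{DS09,AS13}. On the line they turn out to be additive for every $F$, and this replaces all a priori estimates.

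\smallskip

{\bf Organization of the paper.} Section \ref{sec:main} contains the assumptions, the results and an outline of the proof. Correctors are constructed in Section \ref{sec:aux}, and the effective Hamiltonian in Section \ref{sec:eff}. The two main theorems are proved in Section \ref{sec:hom}. In Section \ref{sec:ver}, we check the assumptions for concrete classes of equations and give a uniformly parabolic example with $\lambda_*>\lambda^*$.

\section{Main results}\label{sec:main}

\subsection{Standing assumptions}

We write $\Con(\R)$ and $\UC(\R)$ for the continuous and the uniformly continuous functions on $\R$, and $\langle x\rangle=\sqrt{1+x^2}$. A strip is a set $[0,T]\times\R$ with $T<\infty$.

Let $(\Omega,\mathcal F,\PP)$ be a complete probability space with a group $(\tau_x)_{x\in\R}$ of measure-preserving maps. We assume that $(x,\omega)\mapsto\tau_x\omega$ is measurable with respect to the completed product of Lebesgue measure and $\PP$. An event is called invariant if every $\tau_x$ maps it onto itself. We assume ergodicity: all invariant events have probability $0$ or $1$. The function $F:\R^3\times\Omega\to\R$ is measurable in $\omega$ and satisfies:
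\begin{itemize}
\item[(F1)] $F$ is continuous in $(X,p,x)$, nondecreasing in $X$, and $F(X,p,x+y,\omega)=F(X,p,x,\tau_y\omega)$ for all values of the arguments;
\item[(F2)] $F$ is bounded on $[-R,R]^2\times\R\times\Omega$ for every $R>0$.
\end{itemize}
We set
\[ G_L(p)=\inf_{x,\omega}F(0,p,x,\omega),\qquad G_U(p)=\sup_{x,\omega}F(0,p,x,\omega), \]
and call $F$ \emph{coercive} if $G_L(p)\to\infty$ as $|p|\to\infty$. Coercivity is not a standing assumption.

Differential inequalities are meant in the viscosity sense, \cite{CIL}. For $\phi\in\Con^2$, put $F_\omega[\phi](x)=F(\phi''(x),\phi'(x),x,\omega)$. A real-valued lower semicontinuous function $w$ is a \emph{supersolution at level} $\lambda$, written $F_\omega[w]\le\lambda$, if $F_\omega[\phi](x)\le\lambda$ whenever $\phi\in\Con^2$ and $w-\phi$ has a local minimum at $x$. A real-valued upper semicontinuous function $v$ is a \emph{subsolution at level} $\mu$, written $F_\omega[v]\ge\mu$, if $F_\omega[\phi](x)\ge\mu$ whenever $v-\phi$ has a local maximum at $x$. The domain is $\R$ unless we specify another one. The last standing assumption is the comparison principle for strict inequalities:
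\begin{itemize}
\item[(F3)] if $\omega\in\Omega$, $\lambda<\mu$, the functions $v$ and $-w$ are upper semicontinuous on $[c,d]$, and $F_\omega[v]\ge\mu$ and $F_\omega[w]\le\lambda$ on $(c,d)$, then the maximum of $v-w$ over $[c,d]$ is attained at $c$ or $d$.
\end{itemize}
It holds under the usual structure condition \cite[(3.14)]{CIL}, which is (i) below, and under weaker conditions when $F$ is coercive.

\begin{proposition}\label{prop:F3}
Under {\rm(F1)} and {\rm(F2)}, each of the following implies {\rm(F3)}.
\begin{itemize}
\item[(i)] For every $\omega$ and $R>0$, there is a modulus of continuity $\varpi$ such that
\[ F(X,p,x,\omega)-F(Y,p,y,\omega)\le\varpi(\alpha|x-y|^2+|x-y|) \]
whenever $\alpha>0$, $|x|,|y|\le R$, $p=\alpha(x-y)$ and
\begin{equation}\label{eq:matrix}
X\xi^2-Y\zeta^2\le3\alpha(\xi-\zeta)^2\quad\text{for all }\xi,\zeta\in\R.
\end{equation}
\item[(ii)] $F$ is coercive, and {\rm(i)} holds with the additional restriction $|p|\le R$.
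\item[(iii)] $F$ is coercive, and $F(X,p,x,\omega)\to\pm\infty$ as $X\to\pm\infty$ for every $(p,x,\omega)$.
\end{itemize}
\end{proposition}

\subsection{Statement of the main results}

A \emph{solution with datum} $g\in\UC(\R)$ of \eqref{eq:eps} or \eqref{eq:eff} is a viscosity solution $u$ that is continuous on $[0,\infty)\times\R$, equals $g$ at $t=0$, and is such that $u-g$ is bounded on every strip. Uniformly continuous solutions have the last property. The scaling $u^\epsilon(t,x)=\epsilon u(t/\epsilon,x/\epsilon)$ reduces \eqref{eq:eps} to
\begin{equation}\label{eq:one}
\partial_tu=F(\partial^2_{xx}u,\partial_xu,x,\omega),\quad(t,x)\in(0,\infty)\times\R.
\end{equation}

\begin{definition}\label{def:hom}
Equation \eqref{eq:eps} homogenizes if there are $\ol H\in\Con(\R)$ and an event $\Omega_0$ of probability $1$ with the following property. For all $\omega\in\Omega_0$ and $g\in\UC(\R)$, every family $(u^\epsilon)$ of solutions of \eqref{eq:eps} with datum $g$ converges locally uniformly on $[0,\infty)\times\R$, as $\epsilon\to0$, to the unique solution of \eqref{eq:eff} with datum $g$.
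\end{definition}

\begin{definition}\label{def:corr}
A supercorrector at level $\lambda\in\R$ with slope $\theta\in\R$ is a random continuous function $w$ such that, for all $\omega$ in an invariant event of probability $1$, $F_\omega[w(\cdot,\omega)]\le\lambda$,
\begin{equation}\label{eq:cocycle}
w(x+y,\omega)=w(y,\omega)+w(x,\tau_y\omega)\quad\text{for all }x,y\in\R,
\end{equation}
and $w(x,\omega)/x\to\theta$ as $|x|\to\infty$. Subcorrectors are defined with $F_\omega[w(\cdot,\omega)]\ge\lambda$ instead, and correctors with both inequalities. The set of slopes of all correctors is denoted by $E$.
\end{definition}

Let $\lambda_*$ be the infimum of the levels of all supercorrectors, and $\lambda^*$ the supremum of the levels of all subcorrectors. Our criterion is
\begin{equation}\label{C}\tag{C}
\lambda_*\le\lambda^*.
\end{equation}

\begin{theorem}\label{thm:main}
Under {\rm(F1)--(F3)} and \eqref{C}, equation \eqref{eq:eps} homogenizes. The effective Hamiltonian satisfies $G_L\le\ol H\le G_U$, and it is constant on every open interval disjoint from $E$. Moreover, for all $\omega\in\Omega_0$ and $\theta\in\R$,
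\begin{equation}\label{eq:formula}
\ol H(\theta)=\inf\{\lambda:\,F_\omega[w]\le\lambda\text{ for some }w\in\mathcal L_\theta\}=\sup\{\lambda:\,F_\omega[w]\ge\lambda\text{ for some }w\in\mathcal L_\theta\},
\end{equation}
where $\mathcal L_\theta=\{w\in\Con(\R):\,w(x)/x\to\theta\text{ as }|x|\to\infty\}$.
\end{theorem}

Solutions of \eqref{eq:eps} are not required to be unique or Lipschitz in this theorem. For the converse, we call \eqref{eq:one} \emph{well-posed} if, for every $\omega$ and $g\in\UC(\R)$, it has exactly one solution $u_g$ with datum $g$, and $\sup|u_{g_1}-u_{g_2}|\le\sup|g_1-g_2|$ for all data $g_1,g_2$.

\begin{theorem}\label{thm:iff}
Assume {\rm(F1)--(F3)}, and that \eqref{eq:one} is well-posed.
\begin{itemize}
\item[(a)] Equation \eqref{eq:eps} homogenizes if and only if \eqref{C} holds.
\item[(b)] Suppose also that $|F(X+Y,p+q,x,\omega)-F(X,p,x,\omega)|\le\varpi(|Y|+|q|)$ everywhere, for some modulus of continuity $\varpi$. Then \eqref{eq:eps} homogenizes as soon as, for one pair $(\theta,\ol\lambda)\in\R^2$, its solutions with datum $\theta x$ almost surely converge locally uniformly to $\ol\lambda t+\theta x$.
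\end{itemize}
\end{theorem}

Condition \eqref{C} is often easy to check.

\begin{corollary}\label{cor:C}
Under {\rm(F1)--(F3)}, condition \eqref{C} holds, and hence \eqref{eq:eps} homogenizes, in each of the following cases:
\begin{itemize}
\item[(i)] $\inf_\R G_U\le\sup_\R G_L$;
\item[(ii)] for $\PP$-a.e.\ $\omega$, \eqref{eq:one} has a solution that is Lipschitz in $x$, uniformly in $t\ge0$.
\end{itemize}
\end{corollary}

\begin{corollary}\label{cor:coercive}
Let $F=a(p,x,\omega)X+H(p,x,\omega)$ be coercive and satisfy {\rm(F1)} and {\rm(F2)}. Suppose that either $a>0$, or $\sqrt a$ is Lipschitz in $x$ on bounded sets of $(p,x)$ for every $\omega$. Then \eqref{eq:eps} has a uniformly continuous solution for every $\epsilon$, $\omega$ and datum $g\in\UC(\R)$, and it homogenizes with a coercive $\ol H$. If $a$ does not depend on $p$, and $H$ is locally Lipschitz in $p$ uniformly in $(x,\omega)$, then $\ol H$ is locally Lipschitz.
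\end{corollary}

\begin{remark}
Corollary \ref{cor:coercive} applies, for instance, to the forced curvature flow of graphs, $F=X/(1+p^2)+V(x,\omega)\sqrt{1+p^2}$, with $V$ stationary, continuous, bounded and $\inf V>0$. Here are two noncoercive classes, both covered by Proposition \ref{prop:F3}(i) and Corollary \ref{cor:C}(i). All coefficients are stationary and uniformly bounded.
\begin{itemize}
\item[(a)] $F=a(x,\omega)X+G(p)+V(x,\omega)$, where $\sqrt a$ is locally Lipschitz, $V$ is continuous, and $G$ is any continuous function with $\sup G-\inf G\ge\sup V-\inf V$. Examples are $G(p)=p^3-p$ with any $V$, and $G(p)=\sin p$ with $|V|\le1$.
\item[(b)] The Isaacs operators $F=\inf_i\sup_j\{\sigma_{ij}(x,\omega)^2X+b_{ij}(x,\omega)p\}$ with countably many equi-Lipschitz coefficients. Here $G_L(0)=G_U(0)$, which is the pinning condition of \cite{DK17}.
\end{itemize}
Condition \eqref{C} can fail even for linear equations with $a\equiv1$; see Section \ref{sub:ex}.
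\end{remark}

\subsection{Outline of the proof}

Start with a supercorrector $w_0$ with slope $\theta_0$, and take $\lambda$ above its level. Among the supersolutions at level $\lambda$ that coincide with $w_0$ near $-\infty$, maximize the increment over a given interval. Two supersolutions can be spliced at a local maximum of their difference, so this maximal increment is additive. The ergodic theorem gives it a growth rate $\theta_+\in(\theta_0,\infty]$. If $\theta_+$ is finite, the maximal increments are those of a corrector at level $\lambda$. Reflection gives $\theta_-<\theta_0$ with the same property (Theorem \ref{thm:corr}).

Nearly maximal supersolutions provide bridges between vertical translates of $w_0$. By chaining them, we approximate any function whose slopes stay in a compact part of $(\theta_-,\theta_+)$ by a supersolution at level $\lambda$, up to a sublinear error (Lemma \ref{lem:bridge}). The same can be done with subsolutions.

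Now fix $\theta$ and two levels $\lambda<\mu$. Condition \eqref{C} supplies a starting function, and we apply the construction repeatedly, moving toward $\theta$ and alternating between the levels $\mu$ and $\lambda$. One of the resulting intervals must contain $\theta$. Otherwise the correctors would converge monotonically to a solution at both levels, which is impossible (Lemma \ref{lem:alt}). This shows that the upper and lower candidates for $\ol H(\theta)$ agree. Finally, supersolutions that approximate V-shaped functions serve as barriers for \eqref{eq:eps}. They give convergence for all data at once, so no separate treatment of linear data is needed.

\section{Solutions of the auxiliary equation}\label{sec:aux}

Only (F1) is used in this section.

\subsection{Preliminaries}\label{sub:prelim}

We use the following standard facts, and their counterparts for subsolutions and for \eqref{eq:one}. Being a supersolution is a local property which is unaffected by adding constants. Classical supersolutions are supersolutions, and so is the minimum of two supersolutions. The lower half-relaxed limit $\liminf_{n\to\infty,\,y\to x}w_n(y)$ of a locally uniformly bounded sequence of supersolutions is a supersolution, also when the operators vary and converge locally uniformly, \cite[Section 6]{CIL}.

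\emph{Symmetries.} The \emph{reflection} $w(x)\mapsto w(-x)$ replaces $F$ by $F(X,-p,-x,\omega)$ and $\tau_x$ by $\tau_{-x}$. It preserves levels and reverses slopes. The \emph{sign change} $w\mapsto-w$ replaces $F$ by $-F(-X,-p,x,\omega)$. It exchanges sub- and supersolutions, and reverses both levels and slopes. Each of (F1)--(F3) and \eqref{C} is preserved by both operations.

\emph{Measurability.} By stability, the pairs $(F,w)\in\Con(\R^3)\times\Con(\R)$ with $F[w]\le\lambda$ form a closed set for locally uniform convergence. Hence, $\{(\omega,w):\,F_\omega[w]\le\lambda\}$ belongs to $\mathcal F\otimes\mathcal B(\Con(\R))$. Likewise, the set of $(\omega,u)$ such that $u$ solves \eqref{eq:one} with a given datum is product measurable. The projection theorem \cite[Theorem III.23]{CV} states that, if $Y$ is Polish and $\mathcal F$ is complete, then every set in $\mathcal F\otimes\mathcal B(Y)$ projects onto a set in $\mathcal F$. Consequently, the supremum of a continuous functional over the $\omega$-section of such a set is measurable in $\omega$. This covers the suprema and the unique solutions that appear below.

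\emph{Slopes.} Let $M$ be a random continuous function that satisfies \eqref{eq:cocycle}, is monotone or Lipschitz, and has $\EE|M(1)|<\infty$. Then, almost surely,
\begin{equation}\label{eq:slope}
M(x)/x\to\EE[M(1)]\quad\text{as }|x|\to\infty.
\end{equation}
This follows from Birkhoff's theorem, since $\int_0^xM(1,\tau_y\omega)\,dy=\int_x^{x+1}M-\int_0^1M$.

\subsection{Supersolutions in a fixed environment}

Fix $\omega\in\Omega$.

\begin{lemma}\label{lem:mono}
Let $z$ be lower semicontinuous with no local minimum on an open interval $I$. If $y<y'$ are in $I$ and $z(y)<z(y')$, then $z$ is nondecreasing on $I\cap(-\infty,y]$.
\end{lemma}

\begin{proof}
If $x<x'\le y$ and $z(x)>z(x')$, then the minimum of $z$ over $[x,y']$ is attained at neither endpoint, a contradiction.
\end{proof}

\begin{lemma}\label{lem:two}
If $\lambda<\mu$, then no continuous $w$ satisfies both $F_\omega[w]\le\lambda$ and $F_\omega[w]\ge\mu$.
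\end{lemma}

\begin{proof}
Suppose that $w$ does. At every $(p,x)$, at least one of the inequalities $F(0,p,x,\omega)>\lambda$ and $F(0,p,x,\omega)<\mu$ holds, and it persists nearby. Where the first one holds, $w(x)-px$ has no local minimum. Where the second one holds, it has no local maximum. Taking $p=0$ and applying Lemma \ref{lem:mono} to $w$ or $-w$, we see that $w$ is monotone on some interval. Hence, it has a derivative $p_0$ at some point $x_0$.

After a sign change if necessary, there is a $\delta>0$ such that $F(0,p,x,\omega)>\lambda$ when $|p-p_0|\le\delta$ and $|x-x_0|\le\delta$. The function $z(x)=w(x)-(p_0-\delta)x$ has $z'(x_0)>0$. Thus, $z(y)<z(y')$ for some $x_0<y<y'<x_0+\delta$, and $z$ is nondecreasing near $x_0$ by Lemma \ref{lem:mono}. By reflection, $w(x)-(p_0+\delta)x$ is nonincreasing near $x_0$. Therefore, near $x_0$, every chord of the graph of $w$ has a slope $p\in[p_0-\delta,p_0+\delta]$. Since $w(x)-px$ has no local minimum there, the graph lies above the chord.

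So $w$ is concave near $x_0$, and it has a second-order Taylor expansion at some point $x_1$. Testing with the Taylor polynomial plus or minus $\eta(x-x_1)^2$ and letting $\eta\to0$ gives $\mu\le\lambda$, a contradiction.
\end{proof}

Let $w_1,w_2\in\Con(\R)$, and let $y$ be a local maximum point of $w_1-w_2$. The \emph{splice} of $w_1$ and $w_2$ at $y$ is the function equal to $w_1$ on $(-\infty,y]$ and to $w_2+(w_1-w_2)(y)$ on $[y,\infty)$.

\begin{lemma}\label{lem:splice}
A splice of two continuous supersolutions at level $\lambda$ is a supersolution at level $\lambda$.
\end{lemma}

\begin{proof}
Only the point $y$ needs to be checked. Near $y$, the splice lies below $w_2+(w_1-w_2)(y)$, with equality at $y$. A test function that touches the splice from below at $y$ therefore touches this supersolution from below as well.
\end{proof}

\begin{lemma}\label{lem:add}
Let $\mathcal K\subset\Con(\R)$ be nonempty and closed under splicing. For $c\le d$, set $m(c,d)=\sup\{w(d)-w(c):\,w\in\mathcal K\}\in(-\infty,\infty]$. Then
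\[ m(x_1,x_3)=m(x_1,x_2)+m(x_2,x_3)\quad\text{whenever }x_1\le x_2\le x_3. \]
Suppose that $m$ is finite, and define $M$ by $M(0)=0$ and $M(d)-M(c)=m(c,d)$. Then, on every compact interval, $M$ is a uniform limit of functions $w_n+k_n$ with $w_n\in\mathcal K$ and $k_n\in\R$. In particular, $M$ is continuous.
\end{lemma}

\begin{proof}
The inequality ``$\le$'' is clear. Given $w_1,w_2\in\mathcal K$, let $y$ maximize $w_1-w_2$ over $[x_1,x_3]$. Let $w$ be $w_2$ if $y=x_1$, $w_1$ if $y=x_3$, and the splice at $y$ otherwise. In each case, $w\in\mathcal K$ and
\begin{align*}
w(x_3)-w(x_1)&=w_2(x_3)+(w_1-w_2)(y)-w_1(x_1)\\
&\ge[w_1(x_2)-w_1(x_1)]+[w_2(x_3)-w_2(x_2)].
\end{align*}
Taking suprema proves additivity. If $m$ is finite, $w\in\mathcal K$ and $x\in[c,d]$, then additivity gives
\[ 0\le m(c,x)-[w(x)-w(c)]\le m(c,d)-[w(d)-w(c)]. \]
A maximizing sequence for $m(c,d)$ thus provides the uniform approximation.
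\end{proof}

\subsection{Correctors}\label{sub:corr}

Fix a supercorrector $w_0$ at level $\lambda_0$ with slope $\theta_0$, and fix $\lambda>\lambda_0$. We work on the invariant event associated with $w_0$. For $s\in[-\infty,\infty)$ and $c\le d$, let
\begin{align*}
\W_s(\omega)&=\{h\in\Con(\R):\,F_\omega[w_0(\cdot,\omega)+h]\le\lambda,\ \text{and $h=0$ on $(-\infty,s']$ for some $s'>s$}\},\\
m_s(c,d,\omega)&=\sup\{h(d)-h(c):\,h\in\W_s(\omega)\}.
\end{align*}
The class $\W_s(\omega)$ contains $0$, and it is closed under splicing by Lemma \ref{lem:splice}. Hence, $m_s$ is additive with values in $[0,\infty]$. As $s$ decreases to $-\infty$, $m_s$ increases to $m_{-\infty}$. By (F1) and \eqref{eq:cocycle},
\begin{equation}\label{eq:mstat}
m_{s+y}(c+y,d+y,\omega)=m_s(c,d,\tau_y\omega).
\end{equation}
Define
\[ \theta_+=\theta_0+\EE[m_{-\infty}(0,1)]\in[\theta_0,\infty]. \]
Let $\theta_-\in[-\infty,\theta_0]$ be the negative of the corresponding number for the reflected problem.

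\begin{theorem}\label{thm:corr}
We have $\theta_-<\theta_0<\theta_+$. If $\theta_\pm$ is finite, then there is a corrector $w_\pm$ at level $\lambda$ with slope $\theta_\pm$ such that $\pm(w_\pm-w_0)$ is nondecreasing and $\EE[w_\pm(1)-w_0(1)]=\theta_\pm-\theta_0$.
\end{theorem}

\begin{proof}
By reflection, it is enough to treat $\theta_+$, and we may assume that $\theta_+<\infty$. By \eqref{eq:mstat}, $m_{-\infty}$ is then finite on an invariant event of probability $1$. On this event, let $M$ be the function that Lemma \ref{lem:add} associates with $\W_{-\infty}(\omega)$, and put $w_+=w_0+M$. The function $M$ is continuous and nondecreasing, and it satisfies \eqref{eq:cocycle}. By \eqref{eq:slope}, $w_+$ has slope $\theta_+$. It is locally a uniform limit of supersolutions, so $F_\omega[w_+]\le\lambda$.

We prove that $F_\omega[w_+]\ge\lambda$ by the bump argument of Perron's method, \cite{Ish}. If this fails, then there are $c<y<d$, $\delta>0$ and $\phi\in\Con^2(\R)$ such that
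\[ F_\omega[\phi]<\lambda\ \text{on }[c,d],\qquad\phi(y)=w_+(y),\qquad\phi>w_++3\delta\ \text{at $c$ and $d$}. \]
Choose $h\in\W_{-\infty}(\omega)$ and $k\in\R$ with $|h+k-M|<\delta$ on $[c,d]$. Let
\[ \tilde h=\min\{h,\ \phi-w_0-k-2\delta\}\ \text{on }[c,d],\qquad\tilde h=h\ \text{elsewhere}. \]
Since $\tilde h=h$ near $c$ and $d$, we have $\tilde h\in\W_{-\infty}(\omega)$. However,
\[ \tilde h(d)-\tilde h(y)\ge h(d)+k-M(y)+2\delta>M(d)-M(y)=m_{-\infty}(y,d,\omega), \]
which is a contradiction. Thus, $w_+$ is a corrector.

If $\theta_+=\theta_0$, then $M\equiv0$ almost surely. In that case $F_\omega[w_0]\ge\lambda>\lambda_0$, contrary to Lemma \ref{lem:two}.
\end{proof}

\section{The bridging lemma and the effective Hamiltonian}\label{sec:eff}

In this section and the next, (F1)--(F3) are in force.

\subsection{The bridging lemma}

\begin{definition}\label{def:upper}
A deterministic open interval $I$ is an upper interval at level $\lambda$ if the following holds almost surely. For every compact interval $J\subset I$, there is a locally bounded function $\rho$, with $\rho(x)=o(|x|)$ as $|x|\to\infty$, such that every Lipschitz $\psi:\R\to\R$ with $\psi'\in J$ a.e.\ admits a $w\in\Con(\R)$ with
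\[ F_\omega[w]\le\lambda\quad\text{and}\quad|w-\psi|\le\rho\quad\text{on }\R. \]
Lower intervals at level $\lambda$ are defined in the same way with $F_\omega[w]\ge\lambda$.
\end{definition}

The function $\rho$ may depend on $\omega$ and $J$, but not on $\psi$.

\begin{lemma}\label{lem:bridge}
In the setting of Section \ref{sub:corr}, $(\theta_-,\theta_+)$ is an upper interval at level $\lambda$.
\end{lemma}

\begin{proof}
A \emph{bridge of height} $k\in\R$ over $[c,d]$ is a function $h\in\Con(\R)$, with values between $0$ and $k$, such that $F_\omega[w_0+h]\le\lambda$, $h=0$ on a neighborhood of $(-\infty,c]$, and $h=k$ on a neighborhood of $[d,\infty)$.

\smallskip
\emph{Step 1: there are bridges over $[c,d]$ of all heights $0\le k<m_c(c,d)$.}
Take $h_1\in\W_c(\omega)$ with $h_1(d)>k$. If $h_1$ is negative somewhere on $[c,d]$, then its minimum over $[c,d]$ is attained at an interior point $y$, and we replace $h_1$ by the splice of $0$ and $h_1$ at $y$. This increases $h_1(d)$. So we may assume that $h_1\ge0$ on $(-\infty,d]$. The function equal to $\min\{h_1,k\}$ on $(-\infty,d]$ and to $k$ on $[d,\infty)$ is the required bridge.

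\smallskip
\emph{Step 2: long intervals.}
Let $f_N=\min\{N,m_{-N}(0,1)\}$ for $N\in\mathbb N$. For $c<d$ and large $T$, additivity and nonnegativity give the first inequality below, while monotonicity in $s$ and \eqref{eq:mstat} give the second:
\[ m_{cT}(cT,dT,\omega)\ge\int_{cT+N}^{dT-1}m_{cT}(y,y+1,\omega)\,dy\ge\int_{cT+N}^{dT-1}f_N(\tau_y\omega)\,dy. \]
We have $\EE[f_N]\to\theta_+-\theta_0$ by monotone convergence. By Birkhoff's theorem, almost surely,
\begin{equation}\label{eq:growth}
\liminf_{T\to\infty}T^{-1}m_{cT}(cT,dT,\omega)\ge(\theta_+-\theta_0)(d-c)\quad\text{for all }c<d.
\end{equation}
Fix an $\omega$ for which \eqref{eq:growth} and its reflected version hold. Let $J=[\alpha,\beta]\subset(\theta_-,\theta_+)$. Enlarging $J$, we may assume that $\alpha<\theta_0<\beta$. Call $[c,d]$ \emph{good} if it carries bridges of all heights between $(\alpha-\theta_0)(d-c)$ and $(\beta-\theta_0)(d-c)$. By Step 1, \eqref{eq:growth} and their reflections, for any $c<d$ the interval $[cT,dT]$ is good for all large $T$.

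\smallskip
\emph{Step 3: chaining the bridges.}
Choose an increasing sequence $T_n\ge n$ such that $[-T,T]$ and $\pm[T,(1+1/n)T]$ are good for all $T\ge T_n$. Set
\[ x_0=T_1,\qquad x_{j+1}=(1+1/n_j)x_j,\qquad n_j=\max\{n:\,T_n\le x_j\}. \]
Then $x_{j+1}\ge x_j+1$ and $n_j\to\infty$. The points $\pm x_j$ divide $\R$ into good intervals, which we call cells. The largest length $\ell(x)$ of a cell containing $x$ is locally bounded and $o(|x|)$.

Given $\psi$ with $\psi'\in J$, put $\tilde\psi(x)=\psi(x)-\theta_0x$. On each cell $[c,d]$, let $h$ be $\tilde\psi(c)$ plus a bridge of height $\tilde\psi(d)-\tilde\psi(c)$. The resulting function is continuous, and it is constant near each $\pm x_j$. Hence, $w=w_0+h$ satisfies $F_\omega[w]\le\lambda$. On each cell, $h$ lies between the values of $\tilde\psi$ at the endpoints. Therefore,
\[ |w(x)-\psi(x)|\le|w_0(x)-\theta_0x|+(\beta-\alpha)\ell(x)=:\rho(x).\qedhere \]
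\end{proof}

\begin{remark}\label{rem:sub}
The sign change turns Theorem \ref{thm:corr} and Lemma \ref{lem:bridge} into the following statement. If $w_0$ is a subcorrector at level $\lambda_0$ with slope $\theta_0$, and $\lambda<\lambda_0$, then $\theta_0$ lies in a lower interval $(\theta_-,\theta_+)$ at level $\lambda$ whose endpoints satisfy the conclusion of Theorem \ref{thm:corr}.
\end{remark}

\subsection{The effective Hamiltonian}

The next lemma is the only place in the proof of Theorem \ref{thm:main} where \eqref{C} enters.

\begin{lemma}\label{lem:alt}
Assume \eqref{C}, and let $\theta\in\R$ and $\lambda<\mu$. Then $\theta$ lies in an open interval, with endpoints in $E\cup\{\pm\infty\}$, which is an upper interval at level $\mu$ or a lower interval at level $\lambda$.
\end{lemma}

\begin{proof}
By \eqref{C}, $\lambda_*<\mu$ or $\lambda^*>\lambda$. After a sign change if necessary, there is a supercorrector $w_0$ at a level below $\mu$. After a reflection if necessary, its slope satisfies $\theta_0\le\theta$.

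Suppose that the assertion is false. Apply Theorem \ref{thm:corr} and Lemma \ref{lem:bridge} to $w_0$ at level $\mu$. The resulting interval contains $\theta_0$ but not $\theta$, so its right endpoint $\theta_1$ is at most $\theta$. We obtain a corrector $w_1$ at level $\mu$ with slope $\theta_1$. Next, apply Remark \ref{rem:sub} to $w_1$ at level $\lambda$. For the same reason, we obtain a corrector $w_2$ at level $\lambda$ with slope $\theta_2\le\theta$. Continuing in this way, we get correctors $w_n$ with slopes $\theta_n\le\theta$, at level $\mu$ for odd $n$ and at level $\lambda$ for even $n\ge2$. Each $w_{n+1}-w_n$ is nondecreasing, and $\EE[w_{n+1}(1)-w_n(1)]=\theta_{n+1}-\theta_n$.

The functions $h_n=w_n-w_0$ are nondecreasing and vanish at $0$, and $|h_n(x)|$ is nondecreasing in $n$. For $k\in\mathbb N$,
\[ \EE[h_n(k)-h_n(-k)]=2k(\theta_n-\theta_0)\le2k(\theta-\theta_0). \]
By monotone convergence, almost surely $h_n$ converges pointwise to a finite nondecreasing function $h$. Fix such an $\omega$. By monotonicity, the upper and lower half-relaxed limits of any subsequence of $(h_n)$ are $h(x+)$ and $h(x-)$. Passing to the limit along odd and along even $n$, we find that
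\[ v(x)=w_0(x)+h(x+)\quad\text{and}\quad w(x)=w_0(x)+h(x-) \]
satisfy $F_\omega[v]\ge\mu$ and $F_\omega[w]\le\lambda$. Apply (F3) on intervals whose endpoints are continuity points of $h$. It gives $v\le w$, so $v=w$ is continuous. This contradicts Lemma \ref{lem:two}.
\end{proof}

Define
\begin{align*}
H^+(\theta)&=\inf\{\lambda:\,\theta\text{ lies in an upper interval at level }\lambda\},\\
H^-(\theta)&=\sup\{\lambda:\,\theta\text{ lies in a lower interval at level }\lambda\}.
\end{align*}
Let $\Omega_0$ be an event of probability $1$ on which the property in Definition \ref{def:upper} holds for all upper and lower intervals with rational endpoints and rational levels. An upper interval remains one if it is shrunk or its level is raised. Hence,
\begin{equation}\label{eq:P}
\begin{gathered}
\text{if $\omega\in\Omega_0$, $\theta\in\R$ and $\lambda>H^+(\theta)$, then the property in Definition \ref{def:upper}}\\
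\text{holds at level $\lambda$ with $J=[\theta-\eta,\theta+\eta]$ for some $\eta>0$.}
\end{gathered}
\end{equation}
The same is true with subsolutions when $\lambda<H^-(\theta)$.

\begin{lemma}\label{lem:Hbar}
Assume \eqref{C}. Then $H^+=H^-$. Their common value $\ol H$ is continuous, satisfies $G_L\le\ol H\le G_U$ and \eqref{eq:formula}, and is constant on every open interval disjoint from $E$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:alt} rules out $H^-(\theta)<\lambda<\mu<H^+(\theta)$, so $H^+\le H^-$.

Fix $\omega\in\Omega_0$ and $\theta\in\R$, and let $\Lambda$ be the infimum in \eqref{eq:formula}. Taking $\psi(x)=\theta x$ in \eqref{eq:P} gives $\Lambda\le H^+(\theta)$. Suppose that $\Lambda<H^-(\theta)$. Then there are $\lambda<\mu<H^-(\theta)$ and $w\in\mathcal L_\theta$ with $F_\omega[w]\le\lambda$. For small $\eta>0$, there is also a continuous $v$ with $F_\omega[v]\ge\mu$ and $v(x)=\theta x-\eta|x|+o(|x|)$. Thus, $v-w\to-\infty$ as $|x|\to\infty$, which contradicts (F3) on a large interval. We conclude that
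\[ H^-(\theta)\le\Lambda\le H^+(\theta)\le H^-(\theta). \]
The second formula in \eqref{eq:formula} follows by the sign change.

The function $\theta x$ is a supersolution at level $G_U(\theta)$ and a subsolution at level $G_L(\theta)$, so \eqref{eq:formula} gives $G_L\le\ol H\le G_U$. Since upper and lower intervals are open, $H^+$ is upper semicontinuous and $H^-$ is lower semicontinuous. Hence, $\ol H$ is finite and continuous.

Finally, let $I$ be an open interval disjoint from $E$, let $\theta\in I$, and let $\ol H(\theta)<\lambda<\mu$. The interval provided by Lemma \ref{lem:alt} contains $I$, and it cannot be a lower interval at level $\lambda$. Thus, $\ol H\le\mu$ on $I$. It follows that $\ol H\le\ol H(\theta)$ on $I$ for every $\theta\in I$, so $\ol H$ is constant there.
\end{proof}

\section{Homogenization}\label{sec:hom}

\subsection{Comparison lemmas}

The first two lemmas are standard and do not use (F3). We include their short proofs.

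\begin{lemma}\label{lem:barrier}
Let $g\in\Con^2(\R)$ have bounded first and second derivatives, and let $C$ be the supremum of $|F|$ over $|X|,|p|\le\|g'\|_\infty+\|g''\|_\infty+1$. Let $u$ be an upper semicontinuous subsolution of \eqref{eq:eps}, with $\epsilon\le1$, such that $u(0,\cdot)\le g$ and $u-g$ is bounded on strips. Then $u\le g+Ct$. Symmetrically, supersolutions satisfy $u\ge g-Ct$.
\end{lemma}

\begin{proof}
Otherwise, for some $T$ and small $\delta\in(0,1)$, the function $u-g-Ct-\delta\langle x\rangle-\delta/(T-t)$ has a positive maximum over $[0,T)\times\R$, attained at some $t>0$. The subsolution inequality there gives $C+\delta/(T-t)^2\le C$, which is false.
\end{proof}

\begin{lemma}\label{lem:effcomp}
Let $\ol H\in\Con(\R)$ and $g\in\UC(\R)$. Let $v$ be an upper semicontinuous subsolution and $w$ a lower semicontinuous supersolution of \eqref{eq:eff}. If $v(0,\cdot)\le g\le w(0,\cdot)$, and $v-g$ and $w-g$ are bounded on strips, then $v\le w$.
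\end{lemma}

\begin{proof}
Doubling the time variable shows that $z(t,x,y)=v(t,x)-w(t,y)$ is a subsolution of $\partial_tz=\ol H(\partial_xz)-\ol H(-\partial_yz)$. Given $\eta,T>0$, choose $L\ge1$ with $|g(x)-g(y)|\le\eta+(L-1)|x-y|$ for all $x,y$. For $\beta>0$, the function
\[ z-\eta-L\sqrt{\eta^2+(x-y)^2}-\beta\langle x\rangle-\eta/(T-t) \]
is negative at $t=0$ and attains its maximum over $[0,T)\times\R^2$. If this maximum is positive, then $\eta/T^2\le\ol H(q+q')-\ol H(q)$ for some $|q|\le L$ and $|q'|\le\beta$. This is impossible for small $\beta$. Set $x=y$, and let $\beta\to0$ and then $\eta\to0$.
\end{proof}

The following observation converts subsolutions of \eqref{eq:one} into subsolutions of \eqref{eq:aux}. Let $u$ be a continuous subsolution of \eqref{eq:one}, let $\chi$ be a $\Con^2$ function on an interval $D\subset[0,\infty)$, and let $v(x)=\max_{t\in D}\{u(t,x)-\chi(t)\}$. Suppose that $v-\phi$ has a local maximum at $x$, and that the maximum defining $v(x)$ is attained at an interior point $t$ of $D$. Then $u-\chi-\phi$ has a local maximum at $(t,x)$, so
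\begin{equation}\label{eq:time}
F_\omega[\phi](x)\ge\chi'(t).
\end{equation}

\begin{lemma}\label{lem:rect}
Let $u$ be a continuous subsolution of \eqref{eq:one}, and let $w\in\Con(\R)$ satisfy $F_\omega[w]\le\lambda$. On any rectangle $Q=[t_1,t_2]\times[c,d]\subset(0,\infty)\times\R$, the maximum of $u(t,x)-\lambda t-w(x)$ is attained on the union $\partial_pQ$ of the sides $t=t_1$, $x=c$ and $x=d$.
\end{lemma}

\begin{proof}
Let $B$ be the maximum over $\partial_pQ$. For $\delta>0$, define $v$ as above with $D=[t_1,t_2)$ and $\chi(t)=\lambda t+\delta/(t_2-t)$. Then $v$ is continuous, and $v-w\le B$ at $c$ and $d$. Suppose that $\{x\in[c,d]:\,v(x)-w(x)>B\}$ is nonempty, and let $(c',d')$ be one of its components. There, the maximum defining $v$ is not attained at $t_1$. By \eqref{eq:time}, $F_\omega[v]\ge\lambda+\delta/(t_2-t_1)^2$ on $(c',d')$. Since $v-w=B$ at $c'$ and $d'$, this contradicts (F3). Hence, $v-w\le B$ on $[c,d]$. Let $\delta\to0$ and use the continuity of $u$.
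\end{proof}

\subsection{Sufficiency of the criterion}

We use the half-relaxed limits of Barles and Perthame \cite{BP}. The supersolutions from \eqref{eq:P} take the place of the perturbed test functions of Evans \cite{Ev89}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Lemma \ref{lem:Hbar}, only the convergence remains to be proved. Fix $\omega\in\Omega_0$, $g\in\UC(\R)$, and solutions $u^\epsilon$ with datum $g$. Mollifying $g$ and applying Lemma \ref{lem:barrier}, we find for every $\delta>0$ a constant $C_\delta$ such that $|u^\epsilon(t,x)-g(x)|\le\delta+C_\delta t$ for all $\epsilon\le1$. The upper and lower half-relaxed limits $u^+$ and $u^-$ of $(u^\epsilon)$ obey the same bounds. In particular, both equal $g$ at $t=0$.

We claim that $u^+$ is a subsolution of \eqref{eq:eff}. Let $u^+-\phi$ have a local maximum at $(t_0,x_0)$, where $t_0>0$ and $\phi$ is smooth. Put $\theta=\partial_x\phi(t_0,x_0)$ and $\mu=\partial_t\phi(t_0,x_0)$, and suppose that $\mu>\ol H(\theta)$. Fix $\lambda\in(\ol H(\theta),\mu)$, take $\eta$ and $\rho$ from \eqref{eq:P}, and let
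\[ \psi(x)=\theta(x-x_0)+\eta|x-x_0|. \]
For every $\epsilon$, there is a $w_\epsilon\in\Con(\R)$ with $F_\omega[w_\epsilon]\le\lambda$ and $|w_\epsilon(y)-\epsilon^{-1}\psi(\epsilon y)|\le\rho(y)$. Since $\rho$ does not depend on $\epsilon$, the functions $\epsilon w_\epsilon(x/\epsilon)$ converge to $\psi$ locally uniformly.

Let $Z(t,x)=u^+(t,x)-u^+(t_0,x_0)-\lambda(t-t_0)-\psi(x)$. Near $(t_0,x_0)$,
\[ Z(t,x)\le(\mu-\lambda)(t-t_0)-\eta|x-x_0|+o(|t-t_0|+|x-x_0|). \]
Take $Q=[t_0-r,t_0+\gamma r]\times[x_0-r,x_0+r]$ with $\gamma=\eta/(2(\mu-\lambda))$. Then
\[ \max_{\partial_pQ}Z\le-r\min\{\mu-\lambda,\eta/2\}+o(r)<0 \]
for small $r>0$. On the other hand, by Lemma \ref{lem:rect} and scaling, $u^\epsilon(t,x)-\lambda t-\epsilon w_\epsilon(x/\epsilon)$ attains its maximum over $Q$ on $\partial_pQ$. Letting $\epsilon\to0$ gives $0=Z(t_0,x_0)\le\max_{\partial_pQ}Z$. This contradiction proves the claim.

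By the sign change, $u^-$ is a supersolution of \eqref{eq:eff}. Lemma \ref{lem:effcomp} gives $u^+\le u^-$. Hence, $u^\epsilon$ converges locally uniformly to $u^+=u^-$, which is a solution of \eqref{eq:eff} with datum $g$. It is the only one by the same lemma.
\end{proof}

\subsection{Necessity of the criterion}

The next lemma builds supercorrectors from supersolutions of \eqref{eq:one} with V-shaped initial values.

\begin{lemma}\label{lem:nec}
Let $\lambda'\in\R$ and $\eta,C>0$. Suppose that $u^y(t,x,\omega)$, $y\in\R$, are supersolutions of \eqref{eq:one}, continuous in $(y,t,x)$ and measurable in $\omega$, such that:
\begin{itemize}
\item[(i)] $u^{y+z}(t,x+z,\omega)=u^y(t,x,\tau_z\omega)$ for all $z\in\R$;
\item[(ii)] $u^y(0,x,\omega)\ge0$ and $u^y(t,x,\omega)\ge\eta|x-y|-C(1+t)$;
\item[(iii)] almost surely, $u^y(t,y,\omega)\le\lambda't+o(t+|y|)$ as $t+|y|\to\infty$.
\end{itemize}
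Then $\lambda_*\le\lambda'$.
\end{lemma}

\begin{proof}
We work on the event in (iii), which is invariant by (i). Fix $\delta>0$, put $\lambda=\lambda'+2\delta$, and define
\[ r(y)=1+\sup_{t\ge0,\,z\in\R}\left\{\delta^{-1}\big(u^z(t,z)-\lambda't\big)-t-|y-z|\right\}. \]
This function is finite by (iii), at least $1$ by (ii), $1$-Lipschitz, and stationary by (i). By \eqref{eq:slope}, $r(y)/y$ almost surely has the same limit as $y\to\infty$ and as $y\to-\infty$. Since $r>0$, this limit is $0$. We restrict to the invariant event on which this holds. Set
\[ \Phi(y,t,x)=u^y(t,x)-\lambda t+(t-r(y))_+^3,\qquad w(x)=\inf_{y\in\R,\,t\ge0}\Phi(y,t,x). \]
The function $w$ is stationary. By (ii), there are constants $C_1,C_2>0$ such that
\[ \Phi(y,t,x)\ge\eta|x-y|+t-C_1r(y)-C_2. \]
Since $r(y)=o(|y|)$, the infimum is attained, and the minimizers stay bounded when $x$ does. So $w$ is continuous, and it is measurable in $\omega$. For every $\beta\in(0,\eta)$, we have $C_1r(y)\le\beta|y|+O(1)$, and therefore $w(x)\ge-\beta|x|-O(1)$.

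The definition of $r$ gives $u^x(t,x)-\lambda t\le\delta(r(x)-1-t)$. Thus, $w(x)\le\Phi(x,r(x),x)\le-\delta$. We deduce that $w(x)=o(|x|)$. Since $\Phi(y,0,x)\ge0$, we also deduce that every minimizer has $t>0$.

Let $w-\phi$ have a local minimum at $x$, and let $(y,t)$ be a minimizer for $w(x)$. Then $\Phi(y,\cdot,\cdot)-\phi$ has a local minimum at $(t,x)$. As $u^y$ is a supersolution,
\[ F_\omega[\phi](x)\le\lambda-3(t-r(y))_+^2\le\lambda. \]
Hence, $w-w(0)$ is a supercorrector at level $\lambda'+2\delta$ with slope $0$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
(a) One implication is Theorem \ref{thm:main}. For the other, suppose that \eqref{eq:eps} homogenizes. Fix $\eta>0$ and put $\lambda'=\max_{[-\eta,\eta]}\ol H$. Let $u^y$ be the solution of \eqref{eq:one} with datum $g_y(x)=\eta|x-y|$. By well-posedness, $u^y$ is $\eta$-Lipschitz in $y$ and satisfies condition (i) of Lemma \ref{lem:nec}. Condition (ii) follows from Lemma \ref{lem:barrier}, applied with $\eta\langle x-y\rangle-\eta$.

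For $\xi\in\R$, the function $U^{\epsilon,\xi}(t,x)=\epsilon u^{\xi/\epsilon}(t/\epsilon,x/\epsilon)$ solves \eqref{eq:eps} with datum $g_\xi$. On $\Omega_0$, it converges locally uniformly. Its limit is at most $g_\xi+\lambda't$ by Lemma \ref{lem:effcomp}, because this function is a supersolution of \eqref{eq:eff}. Since $U^{\epsilon,\xi}$ is $\eta$-Lipschitz in $\xi$, the convergence is locally uniform in $\xi$ as well. Thus,
\[ \limsup_{\epsilon\to0}\ \sup_{0\le t\le1,\ |\xi|\le1}\left\{U^{\epsilon,\xi}(t,\xi)-\lambda't\right\}\le0, \]
which is condition (iii). Lemma \ref{lem:nec} gives $\lambda_*\le\lambda'$. Letting $\eta\to0$, we get $\lambda_*\le\ol H(0)$. By the sign change, $\lambda^*\ge\ol H(0)$, and \eqref{C} follows.

(b) Replacing $F$ by $F(X,p+\theta,x,\omega)$ does not change $\lambda_*$ or $\lambda^*$, so we may take $\theta=0$. Let $u$ be the solution of \eqref{eq:one} with datum $0$. It is stationary in $x$ by uniqueness, and $u\ge-Ct$ by Lemma \ref{lem:barrier}. By hypothesis, $u(t,x)=\ol\lambda t+o(t+|x|)$ almost surely. The functions
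\[ u^y(t,x)=u(t,x)+\eta\langle x-y\rangle+\varpi(2\eta)t \]
are supersolutions, and they satisfy the conditions of Lemma \ref{lem:nec} with $\lambda'=\ol\lambda+\varpi(2\eta)$. Letting $\eta\to0$ gives $\lambda_*\le\ol\lambda$. Symmetrically, $\lambda^*\ge\ol\lambda$. Now apply Theorem \ref{thm:main}.
\end{proof}

\section{Verifying the assumptions}\label{sec:ver}

\subsection{The criterion}

\begin{proof}[Proof of Corollary \ref{cor:C}]
(i) The function $px$ is a supercorrector at level $G_U(p)$ and a subcorrector at level $G_L(p)$. Hence, $\lambda_*\le\inf G_U\le\sup G_L\le\lambda^*$.

(ii) It is enough to show that, for any $\lambda<\mu$, we have $\lambda^*\ge\lambda$ or $\lambda_*\le\mu$. For $K\in\mathbb N$, let $A_K$ be the event that there is a $K$-Lipschitz subsolution on $\R$ at level $\lambda$. Let $B_K$ be the event that there is a $K$-Lipschitz supersolution on $\R$ at level $\mu$. These events are measurable (see Section \ref{sub:prelim}) and invariant.

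Fix $\omega$ and a solution $u$ of \eqref{eq:one} that is $K$-Lipschitz in $x$. Suppose first that $u(t,0)-\lambda t$ is unbounded above. The functions
\[ v_n(x)=\max_{0\le t<n}\left\{u(t,x)-\lambda t-(n-t)^{-1}\right\} \]
are $K$-Lipschitz, and $v_n(0)\to\infty$. On any bounded open interval, and for large $n$, the maximum is therefore not attained at $t=0$, and $F_\omega[v_n]\ge\lambda$ by \eqref{eq:time}. A subsequence of $v_n-v_n(0)$ converges locally uniformly, so $\omega\in A_K$. If instead $u(t,0)-\lambda t$ is bounded above, then $u(t,0)-\mu t\to-\infty$, and the symmetric argument gives $\omega\in B_K$.

By ergodicity, one of these countably many events has probability $1$. Suppose that it is $B_K$; the other case is symmetric. On $B_K$, the $K$-Lipschitz supersolutions at level $\mu$ form a nonempty class that is closed under splicing. The function $M$ from Lemma \ref{lem:add} is $K$-Lipschitz, satisfies \eqref{eq:cocycle}, and has $F_\omega[M]\le\mu$. By \eqref{eq:slope}, it is a supercorrector, so $\lambda_*\le\mu$.
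\end{proof}

\subsection{Comparison and existence}

Here we assume only (F1) and (F2).

\begin{lemma}\label{lem:lip}
Let $R>0$, and suppose that $G_L(p)>\lambda$ for $|p|\ge R$. If $F_\omega[w]\le\lambda$ on an open interval $I$, then $w$ is locally Lipschitz on $I$. If also $I=\R$ and $\limsup_{|x|\to\infty}|w(x)/x|<R$, then $w$ is $R$-Lipschitz.
\end{lemma}

\begin{proof}
For $K\ge R$, the function $z(x)=w(x)+Kx$ has no local minimum. Given $y<y'$ in $I$, we have $z(y)<z(y')$ for large $K$. By Lemma \ref{lem:mono}, $z$ is then nondecreasing to the left of $y$. By reflection, $w(x)-Kx$ is nonincreasing to the right of any given point when $K$ is large. This proves the first assertion. In the second case, $K=R$ works for every $y$, because $w(x)+R|x|\to\infty$ as $|x|\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:F3}]
Let $v,w$ be as in (F3), and suppose that $v-w$ attains its maximum at neither endpoint. Let $(x_\alpha,y_\alpha)$ maximize $v(x)-w(y)-\frac\alpha2(x-y)^2$ over $[c,d]^2$, and put $p_\alpha=\alpha(x_\alpha-y_\alpha)$. By \cite[Lemma 3.1]{CIL}, along a sequence $\alpha\to\infty$, both points converge to an interior point and $\alpha|x_\alpha-y_\alpha|^2\to0$. The theorem on sums \cite[Theorem 3.2]{CIL} provides $X_\alpha,Y_\alpha$ that satisfy \eqref{eq:matrix} and
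\begin{equation}\label{eq:sums}
F(X_\alpha,p_\alpha,x_\alpha,\omega)\ge\mu>\lambda\ge F(Y_\alpha,p_\alpha,y_\alpha,\omega).
\end{equation}
For large $\alpha$, this contradicts (i).

If $F$ is coercive, then $w$ is locally Lipschitz on $(c,d)$ by Lemma \ref{lem:lip}. Since $\frac\alpha2(x_\alpha-y_\alpha)^2\le w(x_\alpha)-w(y_\alpha)$, the sequence $p_\alpha$ is bounded, and \eqref{eq:sums} contradicts (ii). Under (iii), pass to a subsequence along which $p_\alpha$ converges. By continuity and monotonicity of $F$, \eqref{eq:sums} bounds $X_\alpha$ from below and $Y_\alpha$ from above. Also, $X_\alpha\le Y_\alpha$ by \eqref{eq:matrix}. Both therefore converge along a further subsequence, and the limit of \eqref{eq:sums} contradicts the monotonicity of $F$.
\end{proof}

\begin{lemma}\label{lem:exist}
If $F$ is coercive, then \eqref{eq:one} has a uniformly continuous solution for every $\omega$ and every datum $g\in\UC(\R)$.
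\end{lemma}

\begin{proof}
We use Perron's method. Let $\mathcal U_g$ be the set of lower semicontinuous supersolutions $u$ such that $u(0,\cdot)\ge g$ and $u-g$ is bounded on strips. Let $u_g$ be its pointwise infimum. By definition, $u_{g_1}\le u_{g_2}+\sup|g_1-g_2|$. By uniform approximation, it suffices to show that $u_g$ is a Lipschitz solution when $g$ is as in Lemma \ref{lem:barrier}.

With $C$ from that lemma, $g+Ct\in\mathcal U_g$ and $|u_g-g|\le Ct$. The lower semicontinuous envelope of $u_g$ is a supersolution, \cite[Lemma 4.2]{CIL}. So it belongs to $\mathcal U_g$ and equals $u_g$. For $s>0$, the function $u_g(t+s,x)+Cs$ is in $\mathcal U_g$. So is the function equal to $g+Ct$ for $t\le s$ and to $u_g(t-s,x)+Cs$ for $t\ge s$, since it lies below $g+Ct$ with equality at $t=s$. By minimality, $u_g$ is $C$-Lipschitz in $t$.

It follows that $F_\omega[u_g(t,\cdot)]\le C$ for every $t>0$. Indeed, let $u_g(t,\cdot)-\phi$ have a strict local minimum at $x$. Then $u_g(s,y)-\phi(y)+n(s-t)^2$ has local minima $(s_n,y_n)\to(t,x)$, and $F_\omega[\phi](y_n)\le2n|s_n-t|\le C$. By Lemma \ref{lem:lip}, $u_g$ is Lipschitz in $x$, uniformly in $t$. Finally, $u_g$ is a subsolution, since otherwise the bump construction \cite[Lemma 4.4]{CIL} would give an element of $\mathcal U_g$ that is smaller than $u_g$ somewhere.
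\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:coercive}]
If $a>0$, then Proposition \ref{prop:F3}(iii) applies. In the other case, take $\xi=\sqrt{a(p,x,\omega)}$ and $\zeta=\sqrt{a(p,y,\omega)}$ in \eqref{eq:matrix}. Together with the uniform continuity of $H(\cdot,\cdot,\omega)$ on compact sets, this verifies Proposition \ref{prop:F3}(ii). So (F3) holds. Existence follows from Lemma \ref{lem:exist} and scaling, homogenization from Corollary \ref{cor:C}(i), and coercivity from $\ol H\ge G_L$.

For the last assertion, fix $\omega\in\Omega_0$ and $|\theta|,|\theta'|\le r$. Put $\Lambda=1+\sup_{[-r,r]}G_U$, and choose $R>r$ such that $G_L(p)>\Lambda$ for $|p|\ge R$. Let $K$ be a Lipschitz constant of $H$ in $p$ for $|p|\le R+2r$. For $\lambda\in(\ol H(\theta),\Lambda)$, formula \eqref{eq:formula} gives $w\in\mathcal L_\theta$ with $F_\omega[w]\le\lambda$. By Lemma \ref{lem:lip}, $w$ is $R$-Lipschitz. Hence, $w(x)+(\theta'-\theta)x$ belongs to $\mathcal L_{\theta'}$ and is a supersolution at level $\lambda+K|\theta'-\theta|$. Using \eqref{eq:formula} again, we get $\ol H(\theta')\le\ol H(\theta)+K|\theta'-\theta|$.
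\end{proof}

\subsection{An example where the criterion fails}\label{sub:ex}

Divide $\R$ into cells by a stationary renewal process whose spacings satisfy $\PP(L>\ell)=16/\ell^2$ for $\ell\ge4$. Give the cells independent fair signs. Let $\chi(x)$ be the minimum of $1$ and the distance from $x$ to the renewal points. On a cell with midpoint $z$ and sign $\sigma$, put
\[ F(X,p,x,\omega)=X-2\chi(x)\tanh(x-z)\,p+\sigma\chi(x). \]
This operator is linear, uniformly elliptic and stationary ergodic, with bounded Lipschitz coefficients. In particular, (F1)--(F3) hold and \eqref{eq:one} is well-posed.

Almost surely, the $n$th cell to the right of the origin lies within distance $O(n)$ of it. By the Borel-Cantelli lemma, for infinitely many $n$ this cell has sign $+1$ and length $L>\sqrt n$. For such a cell, put $\ell=L/2-1$ and $v(x)=-\delta\cosh(x-z)$ with $\delta>0$. On $[z-\ell,z+\ell]$,
\[ F_\omega[v]=1+\delta\left(\cosh(x-z)-\frac2{\cosh(x-z)}\right)\ge1-\delta. \]
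If $w$ were a supercorrector at a level below $1-\delta$, then (F3) would give
\[ w(z)-\min\{w(z-\ell),w(z+\ell)\}\ge\delta(\cosh\ell-1). \]
The left side is $O(n)$, while the right side grows faster than any power of $n$. Hence, $\lambda_*\ge1$. The cells with sign $-1$ similarly give $\lambda^*\le-1$. By Theorem \ref{thm:iff}, this equation does not homogenize.

\end{document}
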